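\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cC}{{\mathcal C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Zeroes of $K-c$ on generalized Ricci surfaces]{A short proof of the theorem on the zeroes of $K-c$ on generalized Ricci surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ricci surface, curvature, log-harmonic function, absolute value type function}
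\subjclass[2020]{Primary 53C25; Secondary 30C80, 31A05, 53C42}

\begin{abstract}
We give a short proof of a theorem of Daniel and Zang: on a generalized Ricci surface of type $(a,b,c)$, the function $\sqrt{|K-c|}$ is of absolute value type, and $K-c$ either is the zero function or has isolated zeroes and a constant sign. The theorem of A.~Moroianu and S.~Moroianu on log-harmonic functions is not assumed; its local form comes out of the argument. Zeroes of infinite order are handled by the maximum principle. At all other points, the required holomorphic function is given explicitly as a quotient of two partial derivatives.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about \emph{generalized Ricci surfaces}, introduced by Daniel and Zang \cite{dz}. These are the smooth Riemannian surfaces for which there are real constants $a$, $b$, $c$ such that the curvature $K$ solves $\Delta\log|K-c|=aK+b$ on the set $\{K\neq c\}$.

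The basic examples, with $a=4$ and $b=0$, are minimal surfaces in a $3$-dimensional space form of curvature $c$. Conversely, by classical theorems of Ricci-Curbastro and Lawson (see \cite{lawson}), this equation produces local minimal isometric immersions wherever $K<c$. To include points where $K=c$, one needs to know that $\sqrt{|K-c|}$ is of \emph{absolute value type} in the sense of Eschenburg, Guadalupe and Tribuzy \cite{egt} (see Definition \ref{avt}).

Daniel and Zang \cite[Theorem 2.7]{dz} prove that this property is automatic for all $(a,b,c)$, and that the zeroes of $K-c$ are isolated unless $K\equiv c$. Their isometric immersion theorems and their topological obstructions rest on this result. They obtain it by multiplying $K-c$ by a positive function so as to make it \emph{log-harmonic} (see Definition \ref{logharmonic}), and then quoting two results of A.~Moroianu and S.~Moroianu \cite[Lemma 4.5 and Theorem 4.6]{moroianu}, who had treated the type $(4,0,0)$.

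The difficulty lies in these two results, for which the only earlier proof we know is that of \cite{moroianu}. It has four parts.
\begin{itemize}
 \item The leading Taylor polynomial at a zero is determined by solving a differential equation in polar coordinates. This shows that non-isolated zeroes have infinite order.
 \item If the complement of the set of non-isolated zeroes has a simply connected component, a holomorphic function is built on it and extended by zero.
 \item Otherwise, some non-isolated zeroes are surrounded by a Jordan curve. After using the Riemann mapping theorem and solving a Dirichlet problem, one reaches a contradiction from the positivity and additivity of a ``virtual measure''.
 \item Isolated zeroes are studied by a monodromy argument on the universal cover of the punctured disk, followed by the removal of a singularity.
\end{itemize}

We replace these four parts by two lemmas of a few lines each, about a log-harmonic function $F$.
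\begin{itemize}
 \item If all derivatives of $F$ vanish at the center of a disk, then the maximum principle applied to $|F|/|z|^n$ gives $F\equiv0$ on the disk (Lemma \ref{flat}).
 \item If some derivative $F_{j,k}=\partial_z^j\partial_{\bar z}^kF$ is non-zero at a point, then around that point
 $$F=F_{j,j}\left|\frac{F_{0,k}}{F_{j,k}}\right|^2,$$
 where the first factor does not vanish and the quotient is holomorphic (Lemma \ref{formula}).
\end{itemize}
The second lemma yields at once the isolation of the zeroes, the constancy of the sign and the absolute value type property. Neither lemma requires any study of the topology of the zero set, and no singularity has to be removed.

Several ingredients come from earlier work. The reduction to log-harmonic functions is that of \cite{moroianu,dz}. The distinction between finite and infinite order, and the idea of dividing by $|z|^n$ at a zero of infinite order, are in \cite{moroianu}. The proof of Lemma \ref{flat} is the usual proof of the Schwarz lemma, and its statement is a case of the classical fact that a subharmonic function $u\not\equiv-\infty$ has finite Lelong numbers (see \cite{ransford} for background). A related maximum principle argument is used by Iliashenko \cite[Lemma 5.1]{iliashenko} to exclude vanishing of infinite order in another geometric setting. Behind Lemma \ref{formula} is the observation that the matrix of mixed derivatives of $|h|^2$ has rank at most one when $h$ is holomorphic. For real analytic functions, the study of such ranks goes back to Calabi \cite{calabi}; see also \cite{glv}. What we have not found in the literature is the use of this observation to factor a merely smooth function across its zero set.

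Section \ref{sec:generalities} contains the definitions and the textbook facts that we use. The two lemmas and the theorem (Theorem \ref{main}) are proved in Section \ref{sec:zeroes}, which ends with some complements.

\section{Generalities} \label{sec:generalities}

\subsection{Terminology and notations} \label{sec:notations}

\begin{itemize}
 \item As in \cite{dz}, surfaces are connected and have no boundary, and smoothness refers to the class $\cC^\infty$. We write $\D$ for the open unit disk of $\C$.
 \item The curvature of a Riemannian surface $(\Sigma,\rmd s^2)$ is denoted by $K$ and its Laplacian by $\Delta=\dv\nabla$. Every point is the center of a conformal coordinate $z$, in which $\rmd s^2=e^{-2f}|\rmd z|^2$ with $f$ smooth. Then $\Delta=e^{2f}\Delta_0$, where $\Delta_0=4\partial_z\partial_{\bar z}$.
 \item For a smooth real function $F$ on an open subset of $\C$ and integers $j,k\geqslant0$, we set $F_{j,k}=\partial_z^j\partial_{\bar z}^kF$. The function $F_{j,j}=4^{-j}\Delta_0^jF$ is real.
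 \item We call $F$ \emph{flat} at $p$ if $F_{j,k}(p)=0$ for all $j,k\geqslant0$, that is, if its Taylor series at $p$ is zero. This property is unchanged by a change of coordinate or by multiplication by a smooth positive function.
\end{itemize}

\subsection{Some classical facts} \label{sec:classical}

Besides the existence of conformal coordinates and Taylor's formula, we rely on the following.
\begin{itemize}
 \item A function that is harmonic on a bounded open set $\Omega\subset\C$ and continuous on $\overline\Omega$ is bounded above by its maximum on $\partial\Omega$.
 \item A real harmonic function on a disk is the real part of a holomorphic function. A holomorphic function on a disk has isolated zeroes or is identically zero.
 \item If $q$ is a smooth real function near $0\in\C$, then $\Delta_0\psi=q$ has a smooth real solution near $0$: multiply $q$ by a cut-off function and convolve with $\frac1{2\pi}\log|z|$.
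\end{itemize}

\subsection{Definitions}

\begin{defin}[Daniel and Zang, \cite{dz}]
 Given real numbers $a$, $b$, $c$, a \emph{generalized Ricci surface} of type $(a,b,c)$ is a smooth Riemannian surface on which
 \begin{equation} \label{ricci}
  (c-K)\Delta K+||\nabla K||^2+(aK+b)(K-c)^2=0.
 \end{equation}
\end{defin}

Dividing \eqref{ricci} by $(K-c)^2$, we get
\begin{equation} \label{deltalog}
 \Delta\log|K-c|=aK+b\quad\text{on }\{K\neq c\}.
\end{equation}

\begin{defin}[A.~Moroianu and S.~Moroianu, \cite{moroianu}] \label{logharmonic}
 A \emph{log-harmonic} function on an open set $U\subset\C$ is a smooth function $F:U\to\R$ such that $\Delta_0\log|F|=0$ on $\{F\neq0\}$. No assumption is made on the sign of $F$.
\end{defin}

\begin{defin}[Eschenburg, Guadalupe and Tribuzy, \cite{egt}] \label{avt}
 A non-negative function on a surface is of \emph{absolute value type} if, in a conformal coordinate around each point, it can be written as $|rg|$ with $g$ holomorphic and $r$ smooth and nowhere zero.
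\end{defin}

The last notion does not depend on a choice of local orientation, since $\overline{g(z)}$ is a holomorphic function of $\bar z$. So we need not assume that surfaces are orientable.

\section{The zeroes of $K-c$} \label{sec:zeroes}

\subsection{Two lemmas on log-harmonic functions}

We begin with the points where the function is flat.

\begin{lemma} \label{flat}
 Let $F$ be log-harmonic on a neighborhood of $\overline\D$. If $F$ is flat at $0$, then $F\equiv0$ on $\D$.
\end{lemma}

\begin{proof}
 Fix $M>\max_{|z|=1}|F|$ and let $n\geqslant1$ be an integer. By Taylor's formula, $w=|F|/|z|^n$ is continuous on $\overline\D$ if we set $w(0)=0$. Since $w<M$ on the unit circle, the set $\Omega=\{w>M\}$ is an open subset of $\D$ and $w=M$ on $\partial\Omega$. Neither $F$ nor $z$ vanishes on $\overline\Omega$, so $\log w=\log|F|-n\log|z|$ is harmonic on $\Omega$ and continuous on $\overline\Omega$. By the maximum principle $w\leqslant M$ on $\Omega$, which means that $\Omega$ is empty. Hence $|F(z)|\leqslant M|z|^n$ on $\D$, and we let $n\to\infty$.
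\end{proof}

At the remaining points there is an explicit factorization.

\begin{lemma} \label{formula}
 Let $F$ be log-harmonic on an open disk $D$, and assume that $F_{j,k}$ has no zero in $D$ for some $j,k\geqslant0$. Then $g=F_{0,k}/F_{j,k}$ is holomorphic, $F_{j,j}$ has no zero in $D$, and
 $$F=F_{j,j}\,|g|^2\quad\text{on }D.$$
\end{lemma}

\begin{proof}
 The open set $D_*=\{F\neq0\}$ is dense in $D$, because $F_{j,k}$ would vanish on any open set where $F\equiv0$. Near a point of $D_*$ we have $\log|F|=2\re\phi$ with $\phi$ holomorphic, so $F=\varepsilon h\bar h$ with $h=e^\phi$ and $\varepsilon=\pm1$. Differentiating, we obtain
 $$F_{s,t}=\varepsilon\,h^{(s)}\,\overline{h^{(t)}}\quad\text{for all }s,t\geqslant0.$$
 In particular $h^{(j)}$ does not vanish there and $g=h/h^{(j)}$. Therefore the three identities
 \begin{equation} \label{three}
  \partial_{\bar z}g=0,\qquad F=F_{j,j}\,|g|^2,\qquad F_{j,j}F_{k,k}=|F_{j,k}|^2
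 \end{equation}
 hold on $D_*$. All their terms are smooth on $D$, so by density they hold on $D$. The last one shows that $F_{j,j}$ has no zero.
\end{proof}

\subsection{The main theorem}

We can now prove \cite[Theorem 2.7]{dz}.

\begin{thm} \label{main}
 On a generalized Ricci surface $(\Sigma,\rmd s^2)$ of any type $(a,b,c)\in\R^3$, the following properties hold.
 \begin{enumerate}
  \item Unless $K\equiv c$, every zero of $K-c$ is isolated.
  \item Either $K\geqslant c$ on $\Sigma$ or $K\leqslant c$ on $\Sigma$.
  \item The function $\sqrt{|K-c|}$ is of absolute value type.
 \end{enumerate}
\end{thm}

\begin{proof}
 Around any point $p\in\Sigma$, write $\rmd s^2=e^{-2f}|\rmd z|^2$ with $z(p)=0$, and choose a smooth local solution $\psi$ of $\Delta_0\psi=e^{-2f}(aK+b)$. By \eqref{deltalog}, the function
 $$F=e^{-\psi}(K-c)$$
 is log-harmonic near $p$. Rescaling $z$, we may assume that it is defined on a neighborhood of $\overline\D$. It is flat at $p$ exactly when $K-c$ is.

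 The set of points where $K-c$ is flat is closed by continuity of the derivatives, and open by Lemma \ref{flat}. If it is all of $\Sigma$, then $K\equiv c$ and the three properties are trivial. Otherwise it is empty, as $\Sigma$ is connected. Then for every $p$ some $F_{j,k}$ has no zero in a small disk around $p$, and on this disk Lemma \ref{formula} gives
 $$K-c=\rho\,|g|^2,$$
 where $\rho=e^\psi F_{j,j}$ is smooth, real and nowhere zero, and $g$ is holomorphic. Moreover $g\not\equiv0$, since $K-c$ is not flat at $p$. This proves (1), and also (3) with $r=\sqrt{|\rho|}$. Finally, the complement of a closed discrete subset of a connected surface is connected, so (2) follows from (1).
\end{proof}

\subsection{Complements}

The theorem is now proved. We add the local form of \cite[Theorem 1.3]{moroianu}, because it is also used in \cite[Lemma 3.1]{dz}.

\begin{cor}
 Near each point of its domain, a log-harmonic function $F$ equals $\varepsilon|h|^2$ for some holomorphic function $h$ and some $\varepsilon\in\{-1,1\}$.
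\end{cor}

\begin{proof}
 If $F$ is flat at the point, Lemma \ref{flat} allows us to take $h=0$. If not, Lemma \ref{formula} applies on a small disk $D$. The function $\log|F_{j,j}|$ is smooth on $D$ and equals $\log|F|-2\log|g|$ on the dense set $D_*$. Hence it is harmonic on $D_*$, and so on $D$. Thus $F_{j,j}=\varepsilon|e^\phi|^2$ with $\phi$ holomorphic on $D$, and we take $h=e^\phi g$.
\end{proof}

\begin{rem}
 The particular form of the right-hand side of \eqref{deltalog} plays no role. The proof of Theorem \ref{main} applies, with $K-c$ replaced by $u$, to any smooth function $u:\Sigma\to\R$ such that $\Delta\log|u|$ agrees on $\{u\neq0\}$ with a smooth function on $\Sigma$.
\end{rem}

\begin{rem}
 Smoothness is what guarantees that every point is covered by one of the two lemmas, and no finite degree of differentiability can replace it. Indeed, let $N\in\N$ and let $\beta>N/2$ be a real number that is not an integer. Then $F=|z|^{2\beta}$ is of class $\cC^N$ and $\log F$ is harmonic on $\C\setminus\{0\}$, but $\sqrt F=|z|^\beta$ is not of absolute value type. Metrics whose curvature has this behavior can be found in \cite[Remark 12.1]{lawson} and in \cite{dz}.
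\end{rem}

\end{document}
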